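# Sharp Thresholds for Sparsity-Constrained Group Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider noiseless group testing with $k=\Theta(n^\theta)$ infected among $n$ individuals, where either each individual joins at most $\Delta$ tests or each test holds at most $\Gamma$ individuals. For $\Delta\to\infty$ with $\Delta=o(\ln n)$, we prove that non-adaptive recovery has a sharp threshold at
$$\Delta k\max\big\{e^{-1}(n/k)^{1/\Delta},\ n^{1/(2\Delta-1)},\ k^{1/\Delta}\big\}$$
tests, attained in polynomial time, and that the adaptive threshold is $e^{-1}\Delta k(n/k)^{1/\Delta}$. This closes both factor-$e$ gaps left by Gebhard et al. For constant $\Delta$, the non-adaptive expression gives the optimal order. Its middle term comes from a new obstruction that applies to all designs, and shows that a published achievability bound is false near $\theta=1/2$. For $\Gamma=\Theta((n/k)^\beta)$ with $0<\beta<1$, we find the exact constant in front of $n/\Gamma$, except possibly when $1/(1-\beta)$ is an integer.

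## I. Introduction

In group testing [2], a set of $k$ infected individuals is hidden in a population of size $n$. A test examines a pool of individuals and is positive exactly when the pool contains an infected one. We work in the following standard setup (see [3] for a survey):

- The infected set is uniformly random, and its size $k=\Theta(n^\theta)$ is known, with $\theta\in(0,1)$ fixed.
- The outcomes are noiseless.
- The infected set must be recovered exactly, with probability $1-o(1)$ (w.h.p.).
- The tests are fixed in advance, unless we say that they are adaptive.

Without further restrictions, the optimal number of tests is known up to a factor $1+o(1)$ [4]. Optimal designs split each sample $\Theta(\ln n)$ ways and use pools of size $\Theta(n/k)$. Since a laboratory may be unable to do either, Gandikota et al. [5] studied two constraints:

- **$\Delta$-divisible individuals:** nobody is tested more than $\Delta$ times.
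- **$\Gamma$-sized tests:** no pool has more than $\Gamma$ members.

### A. Related Work

The closest work is that of Gebhard et al. [1]; see also Tan and Scarlett [6]. For $\Delta$-divisible individuals with $\Delta\le(\ln n)^{1-\Omega(1)}$, the non-adaptive lower and upper bounds stated in [1] are
$$\Delta k\max\{e^{-1}(n/k)^{1/\Delta},k^{1/\Delta}\}\qquad\text{and}\qquad \Delta k\max\{(n/k)^{1/\Delta},k^{1/\Delta}\}.\tag{1}$$
The upper bound uses the definite defectives (DD) algorithm of [8]. The two bounds differ by a factor $e$ when $\theta<1/2$. The adaptive bounds of [1], [6] differ by a factor $e$ for every $\theta$. Later work [9] reduced the decoding time, but not the number of tests.

For $\Gamma$-sized tests, [1] settles the case $\Gamma=\Theta(1)$. For $\Gamma=\Theta((n/k)^\beta)$ with $0<\beta<1$, the best bounds we know are those of Tan, Tan and Scarlett [7]. With $\tau=(1-\theta)(1-\beta)$, they have the form $rn/\Gamma$:

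- **(Converse)** $r=\max\{2,\ 1/(1-\beta),\ \lceil(\theta-2\beta(1-\theta))/\tau\rceil\}$.
- **(Achievability)** For $\theta<1/2$, any integer $r\ge(1-\theta\beta)/\tau$. For $\theta\ge1/2$, any integer $r>\theta/\tau$ with $r\ge(2-\beta)/(1-\beta)$.

Several of our tools come from earlier work. Using spatial coupling for group testing, with a block-by-block sweep followed by a local clean-up, is due to Coja-Oghlan et al. [4]. Converses based on disguised individuals and correlation inequalities appear in [10], [4], [1]. Our first-moment calculation for constant $\Delta$ is the natural one for a perfect matching planted in a random hypergraph, a model studied in [11], [12]. For adaptive search with a limit on the total number of positive responses, which is a different constraint, De Bonis [13] and Damaschke [14] obtained the optimal order and an asymptotically optimal constant.

### B. Contributions

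Define
$$m^*(\Delta)=\Delta k\max\big\{e^{-1}(n/k)^{1/\Delta},\ n^{1/(2\Delta-1)},\ k^{1/\Delta}\big\}.\tag{2}$$

- **$\Delta$-divisible individuals.**
  - **(Sharp threshold, Theorem III.1)** If $\Delta\to\infty$ and $\Delta=o(\ln n)$, the non-adaptive threshold is $m^*(\Delta)$ for every $\theta$. It is attained in polynomial time.
  - **(Constant $\Delta$, Theorems III.2 and III.3)** The optimal order is $m^*(\Delta)$. For $\Delta\ge3$ and $\theta<\frac{\Delta-1}{2\Delta-1}$, we also locate the constant to within a factor $\exp(e^{2-\Delta}/\Delta)$.
  - **(Adaptive threshold, Theorem V.1)** If $\Delta\to\infty$ and $\Delta=o(\ln n)$, the adaptive threshold is $e^{-1}\Delta k(n/k)^{1/\Delta}$.
- **$\Gamma$-sized tests.**
  - **(Exact constant, Theorem IV.1)** The threshold is $\big(1+\lfloor\max\{1-\theta,\theta,\frac{1+\tau}2\}/\tau\rfloor\big)\,n/\Gamma$, unless $1/(1-\beta)$ is an integer and $\theta<\beta/(1+\beta)$. For example, at $\theta=1/2$ and $\beta=0.7$, the bounds of [7] place the constant between $10/3$ and $5$, and we show that it is $4$.

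For constant $\Delta$ and $\frac{\Delta-1}{2\Delta-1}<\theta<\frac{\Delta}{2\Delta-1}$, the middle term of (2) exceeds the *upper* bound in (1) by a power of $n$. That upper bound therefore cannot hold as stated. We explain the discrepancy in Section III-B. None of our proofs relies on it.

## II. Fundamentals of Non-Adaptive Group Testing

### A. General Notation

Let $V$ be the population and $K$ the infected set. A design is a bipartite graph between $V$ and $m$ tests. We write $\partial x$ for the tests containing $x$, $\partial a$ for the members of test $a$, and $\Gamma_a=|\partial a|$. For $S\subseteq V$, let $\partial S=\bigcup_{x\in S}\partial x$, so that $\partial K$ is the set of positive tests. We write $H$ for the binary entropy in nats, and $(j)_s=j(j-1)\cdots(j-s+1)$.

Our converses hold uniformly over deterministic designs and decoders, and hence also for randomised ones. Extra tests can be ignored, so we may increase $m$ when proving a converse and decrease it when proving achievability.

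### B. The combinatorics of recovery

An individual is a *candidate* if all its tests are positive. A test is *private* to $x\in K$ if $x$ is its only infected member. We call $x\in K$ *fragile* if one of the following holds:

- $x$ has no private test, i.e., it is disguised in the sense of [1];
- $x$ has exactly one private test, and this test contains an uninfected candidate $y$.

In the second case, exchanging $x$ and $y$ changes no outcome, although $x$ is not disguised. This is the source of the middle term in (2).

### C. Pooling Schemes

**1) Layered design.** There are $\Delta$ layers of $M$ tests each. Every individual joins one uniformly random test in each layer, with all choices independent.

**2) Coupled design.** Let $L=\Delta^2$. Split $V$ as evenly as possible into blocks $V_1,\dots,V_L$, and create blocks $F_1,\dots,F_{L+\Delta-1}$ of $M$ tests each. Every $x\in V_i$ joins one uniformly random test in each of $F_i,\dots,F_{i+\Delta-1}$, with all choices independent.

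### D. Recovery algorithms

**1) DD** [8]. Output every candidate that is the only candidate in some test.

**2) Forest decoder.** Form the bipartite graph of candidates and positive tests, and give up unless it is a forest. Root each component at an individual, and visit the tests in order of decreasing depth. Whenever a test contains no selected individual, select its parent.

The result is a smallest set of candidates covering all positive tests. Indeed, when an uncovered test is visited, all deeper tests are already covered, so its parent is at least as useful as any of its children.

**3) Sweep decoder** (for the coupled design, with a parameter $\alpha>0$).

1. For $i=1,\dots,L$, let $S_i$ be the set of candidates in $V_i$ for which at most $\alpha\Delta$ tests contain a member of $S_1\cup\dots\cup S_{i-1}$. Put $S=\bigcup_iS_i$.
2. Repeat $\lceil\log_2n\rceil$ times: replace $S$ by the set of candidates $x$ having at least $\alpha\Delta/2$ tests that contain no member of $S\setminus\{x\}$. Output $S$.

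All three algorithms run in polynomial time.

## III. Non-Adaptive Group Testing with $\Delta$-Divisible Individuals

### A. Model

We assume that $2\le\Delta=o(\ln n)$ and $\Delta>\theta/(1-\theta)$. If the last condition fails, then $m^*(\Delta)=\Omega(n)$, which is the order of individual testing. Two quantities recur:
$$\ell=\frac{\Delta k}{m},\qquad \lambda=\frac nk\,\ell^\Delta .$$
In the layered design, $\ell=k/M$ bounds the fraction of positive tests in a layer, and $\lambda k$ bounds the expected number of uninfected candidates.

### B. Results

**Theorem III.1.** *Let $\Delta\to\infty$ with $\Delta=o(\ln n)$, and fix $\varepsilon\in(0,1)$.*

*(a) If $m\le(1-\varepsilon)m^*(\Delta)$, then every $\Delta$-divisible design and every decoder fail w.h.p.*

*(b) If $m\ge(1+\varepsilon)m^*(\Delta)$, then there is a random $\Delta$-divisible design with a polynomial-time decoder that recovers $K$ w.h.p.*

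For bounded $\Delta$, the same expression gives the right order.

**Theorem III.2.** *Fix $\Delta\ge2$ with $\Delta>\theta/(1-\theta)$.*

*(a) If $m=o(m^*(\Delta))$, then every $\Delta$-divisible design and every decoder fail w.h.p.*

*(b) If $m=\omega(m^*(\Delta))$, then the forest decoder succeeds w.h.p. on the layered design.*

*(c) If $\theta\ge\frac{\Delta-1}{2\Delta-1}$ and $m=O(m^*(\Delta))$, then every $\Delta$-divisible design and every decoder fail with probability $\Omega(1)$.*

For smaller $\theta$ and $\Delta\ge3$, a constant multiple of $m^*(\Delta)$ is enough. Define
$$m_{\rm count}(\Delta)=e^{-1+1/\Delta}\Delta k(n/k)^{1/\Delta},\qquad g_\Delta=\max_{0<x\le1}\Big\{\frac{H(x)}x+(\Delta-1)\ln x\Big\}.$$

**Theorem III.3.** *Fix $\Delta\ge3$, $\theta<\frac{\Delta-1}{2\Delta-1}$ and $\varepsilon\in(0,1)$. Every $\Delta$-divisible procedure with $m\le(1-\varepsilon)m_{\rm count}(\Delta)$ fails w.h.p. If $m\ge(1+\varepsilon)e^{g_\Delta/\Delta}m_{\rm count}(\Delta)$, then w.h.p. $K$ is the only $k$-set consistent with the outcomes of the layered design. Moreover, $g_\Delta\le e^{2-\Delta}$.*

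Numerically, $e^{g_\Delta/\Delta}$ is about $1.062$, $1.014$ and $1.004$ for $\Delta=3,4,5$. We do not claim an efficient decoder in Theorem III.3.

*Comparison with [1].* Theorem III.3 of [1] asserts that DD succeeds with probability at least $1-(1+\varepsilon)^{-\Delta}-o(1)$ when $m$ is $1+\varepsilon$ times the upper bound in (1). For $\Delta=2$ and $k=\sqrt n$, this is $O(n^{3/4})$ tests. Our Theorem III.2(a) shows that every method fails with $o(n^{5/6})$ tests.

The discrepancy can be traced to Claim III.18 of [1]. There, an auxiliary multinomial model is conditioned on the uninfected candidates, say $N$ in number, occupying $\Delta N$ places in positive tests. The claim asserts that this event has probability $\Omega(n^{-2})$. However, the expected number of such places in that model is only about $\ell\Delta N$, where $\ell=o(1)$, so the event is a large deviation.

**Overview of proofs.**

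- The first term of (2) is a counting bound (Section III-C).
- The other two terms come from pairs of individuals that no test can separate. We find many such pairs in an arbitrary design, and control their number by the Efron–Stein inequality (Section III-D).
- When $\lambda$ is small, the candidates form a forest, and only fragile individuals can cause an error (Section III-E).
- When $\theta<1/2$ and $\Delta\to\infty$, we must handle $\lambda$ close to $e^\Delta$. In the coupled design, the earlier blocks explain all but a fraction $j/\Delta$ of the positive tests in an individual's $j$-th test block. This removes all but a fraction of about $\Delta!/\Delta^\Delta\approx e^{-\Delta}$ of the uninfected candidates (Section III-F).
- Theorem III.3 is a first-moment calculation (Section III-G).

### C. Counting-based converse

The following is the counting bound of [1], [6], with the factor $e^{1/\Delta}$ retained.

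**Lemma III.4.** *Let $1\le\Delta=o(\ln n)$ and fix $\varepsilon\in(0,1)$. Every $\Delta$-divisible procedure, adaptive or not, that uses at most $(1-\varepsilon)m_{\rm count}(\Delta)$ tests fails w.h.p.*

*Proof.* Take $m=\lfloor(1-\varepsilon)m_{\rm count}(\Delta)\rfloor\ge\Delta k$. At most $\Delta k$ tests are positive, so there are at most $\sum_{i\le\Delta k}\binom mi\le(em/(\Delta k))^{\Delta k}$ outcome sequences. Each sequence gives the correct answer for at most one $K$. Since $\binom nk\ge((e-o(1))n/k)^k$, the success probability is at most $((1-\varepsilon)^\Delta(1+o(1)))^k=o(1)$. ∎

### D. Universal converse: Proof of Theorems III.1(a) and III.2(a), (c)

**Proposition III.5.** *Suppose that $2\le\Delta=o(\ln n)$, $\ell\to0$, and $m\le n^{1-c}$ for a fixed $c>0$. Fix $\varepsilon\in(0,1)$, and put $\ell_0=(1-\varepsilon)\ell$ and*
$$\Xi=\max\Big\{k\ell_0^\Delta,\ \min\big\{k\ell_0^{\Delta-1},\,n\ell_0^{2\Delta-1}\big\}\Big\}.$$
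*Every $\Delta$-divisible design and every decoder fail w.h.p. if $\Xi=\omega(\Delta^3)$, and fail with probability $\Omega(1)$ if $\Xi=\Omega(\Delta^3)$.*

We first need a birthday bound for positively correlated events.

**Claim III.6.** *Let $A_1,\dots,A_{2b}$ be increasing events in a product of Bernoulli spaces, each of probability at least $\rho$. Let $X$ count those that occur. Then*
$$\mathbb E[X\mathbf 1\{X\ge2\}]\ge\frac{(b\rho)^2}{1+b\rho}.$$

*Proof.* Call the left side $w$. Let $X'$ count the occurrences among $A_1,\dots,A_b$, and put $u=\mathbb P(X'\ge1)$. Harris's inequality gives $w\ge\sum_{i>b}\mathbb P(A_i\cap\{X'\ge1\})\ge b\rho u$. Also $w\ge\mathbb E X'-\mathbb P(X'=1)\ge b\rho-u$. Add $b\rho$ times the second inequality to the first. ∎

*Proof of Proposition III.5.* Put $\alpha=\varepsilon/6$. Implied constants may depend on $\varepsilon$.

**Step 1: Normalising the design.** For $j=1,\dots,\Delta$, add a test containing all individuals whose original degree is less than $j$. Now all degrees equal $\Delta$. Next, split each test into as few parts of size at most $\alpha n/k$ as possible, and discard empty tests. The new outcomes determine the old ones, so it suffices to treat the new design. Since $\ell\to0$, its number of tests is
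$$m'\le m+\Delta+O(\Delta k)\le(1+\alpha)m .$$

**Step 2: Choosing probes.** Let $w(x)=\sum_{a\in\partial x}1/\Gamma_a$, so that $\sum_xw(x)=m'$. By Markov's inequality, the set $V'$ of individuals with $w(x)\le(1+\alpha)^2m/n$ has size at least $\alpha n/2$. For $x\in V'$, every $a\in\partial x$ has $\Gamma_a\ge n^c/4$. The inequality of geometric and harmonic means also gives
$$\prod_{a\in\partial x}\Gamma_a\ge\Big(\frac{\Delta n}{(1+\alpha)^2m}\Big)^\Delta.\tag{3}$$

Keep each member of $V'$ independently with probability $\alpha$. By the Chernoff bound and a union bound over tests, some outcome $U$ satisfies
$$\alpha^2n/4\le|U|\le2\alpha n,\qquad |\partial a\cap U|\le2\alpha\Gamma_a\quad\text{for all }a\in\partial U .$$
Fix such a set $U$, and call its members *probes*.

**Step 3: Covering the tests of a probe.** Let $K_*$ contain each member of $V\setminus U$ independently with probability $q=(1-\alpha)k/n$. For $a\in\partial U$, we have $q\Gamma_a\le\alpha$, and hence
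$$\pi_a:=\mathbb P(a\in\partial K_*)\ge1-e^{-q(1-2\alpha)\Gamma_a}\ge(1-4\alpha)\Gamma_ak/n .$$
Together with (3), this yields $\prod_{a\in\partial x}\pi_a\ge\ell_0^\Delta$ for every probe $x$. Let $a(x)$ be a test of $x$ with the smallest $\pi_a$. Omitting that factor leaves a product of at least $\ell_0^{\Delta-1}$.

We now define increasing events $A_x$, and disjoint *bunches* of $2b$ probes each.

- **Case 1: $\Xi=k\ell_0^\Delta$.** Let $A_x=\{\partial x\subseteq\partial K_*\}$ and $\rho=\ell_0^\Delta$. Take a single bunch, with $b=\lfloor|U|/2\rfloor$.
- **Case 2: otherwise.** Let $A_x=\{\partial x\setminus\{a(x)\}\subseteq\partial K_*\}$, $\rho=\ell_0^{\Delta-1}$ and $b=\lfloor|U|/(4m')\rfloor$. Cut each class $\{x\in U:a(x)=a\}$ into bunches. At most $2bm'\le|U|/2$ probes are left over.

In both cases there are at least $|U|/(4b)$ bunches, and $\mathbb P(A_x)\ge\rho$ by Harris's inequality.

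Let $W$ be the number of bunched probes $x$ for which both $A_x$ and $A_y$ occur, for some $y\ne x$ in the same bunch. Claim III.6 gives
$$\mathbb EW\ge\frac{|U|\rho}{8}\min\{1,b\rho\}=\Omega\Big(\frac{\Xi}{\Delta}\cdot\frac nk\Big).\tag{4}$$
For the last step, we used $b\rho=\Omega(\Xi n/k)\to\infty$ in Case 1, and $b\rho=\Omega((n/k)\ell_0^\Delta/\Delta)$ in Case 2.

**Step 4: Concentration.** Let $W_z$ be the value of $W$ when $K_*$ is replaced by $K_*\setminus\{z\}$. Only probes sharing a test with $z$ can have their events switched off, and there are at most $\Delta n/k$ of these. Switching off one event lowers $W$ by at most two. Hence
$$0\le W-W_z\le2\Delta n/k.$$

For each probe $x$ counted by $W$, choose a partner $y$, and choose one member of $K_*$ in each test required by $A_x$ or $A_y$. Then $x$ is still counted by $W_z$ unless $z$ is one of these at most $2\Delta$ individuals. Hence
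$$\sum_z(W-W_z)\le2\Delta W.$$

The Efron–Stein inequality now gives $\operatorname{Var}W\le4\Delta^2(n/k)\,\mathbb EW$. By (4),
$$\operatorname{Var}W/(\mathbb EW)^2=O(\Delta^3/\Xi).$$
Thus $W\ge\mathbb EW/2$ holds w.h.p. if $\Xi=\omega(\Delta^3)$, by Chebyshev's inequality. It holds with probability $\Omega(1)$ if $\Xi=\Omega(\Delta^3)$, by the Paley–Zygmund inequality.

**Step 5: Swapping twins.** Call probes $x,y$ *twins for* $S\subseteq V\setminus U$ if $\partial x\setminus\partial S=\partial y\setminus\partial S$. Twins for $S$ remain twins for every superset of $S$. Two probes in one bunch whose events both occur are twins for $K_*$, so there are at least $W/3$ disjoint twin pairs for $K_*$.

Given their sizes, $K_*$ and $K\setminus U$ are uniform subsets of $V\setminus U$. By the Chernoff bound, $|K_*|\le|K\setminus U|$ w.h.p. We may therefore couple them so that $K_*\subseteq K\setminus U$ w.h.p.

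Suppose that $\Xi=\omega(\Delta^3)$. Then w.h.p. there are $N=\lfloor\mathbb EW/6\rfloor=\omega(n/k)$ disjoint twin pairs for $K\setminus U$. Condition on $K\setminus U$ and fix such pairs. The set $K\cap U$ is uniform in $U$, and w.h.p. its size is $(1+o(1))|U|k/n$.

The number of infected individuals in the pairs is hypergeometric with mean $(2+o(1))Nk/n\to\infty$. The expected number of doubly infected pairs is $O(Nk^2/n^2)=o(Nk/n)$. So the number $J$ of pairs with exactly one infected member tends to infinity in probability.

Swapping the infection within any of these $J$ pairs preserves all outcomes. The possible infected sets thus fall into classes of $2^J$ equally likely sets, and the decoder is correct on at most one set in each class. Its success probability is at most $\mathbb E2^{-J}+o(1)=o(1)$.

If only $\Xi=\Omega(\Delta^3)$, then with probability $\Omega(1)$ we can fix $N=\Theta(n/k)$ pairs. With conditional probability $\Omega(1)$, some paired probe is infected and no pair is doubly infected. Then $J\ge1$, and the decoder errs with probability at least $1/2$. ∎

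*Proof of Theorem III.1(a).* Take $m=\lfloor(1-\varepsilon)m^*(\Delta)\rfloor$. If the first term of (2) is the largest, apply Lemma III.4. This covers $\theta<1/2$ for large $n$, because $\Delta\to\infty$ and $(\ln n)/\Delta\to\infty$.

Otherwise $\theta\ge1/2$. We have $\ell\to0$ and $m=n^{\theta+o(1)}$. Apply Proposition III.5 with $\varepsilon/2$, so that $\ell_0\ge(1+\varepsilon')\Delta k/m^*(\Delta)$ for some fixed $\varepsilon'>0$.

- If the third term is the largest, then $k\ell_0^\Delta\ge(1+\varepsilon')^\Delta$.
- If the second term is the largest, then $n\ell_0^{2\Delta-1}\ge(1+\varepsilon')^{2\Delta-1}$. Also $k\ell_0^{\Delta-1}=\Omega((1+\varepsilon')^{\Delta-1})$, since $\theta\ge\frac{\Delta-1}{2\Delta-1}$.

In both cases $\Xi=\omega(\Delta^3)$. ∎

*Proof of Theorem III.2(a), (c).* If $\theta<\frac{\Delta-1}{2\Delta-1}$, the first term of (2) dominates, and Lemma III.4 proves (a).

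Otherwise, $m^*(\Delta)=\Theta(k\max\{n^{1/(2\Delta-1)},k^{1/\Delta}\})$. This is at most $n^{1-\Omega(1)}$, because $\theta<\frac{\Delta}{\Delta+1}\le\frac{2\Delta-2}{2\Delta-1}$. By increasing $m$, we may assume that $\ell\to0$. The two cases in the preceding proof now give $\Xi\to\infty$ when $m=o(m^*(\Delta))$, and $\Xi=\Omega(1)$ when $m=O(m^*(\Delta))$. Apply Proposition III.5. ∎

### E. Achievability on the layered design: Proof of Theorem III.2(b), and of Theorem III.1(b) for $\theta\ge1/2$

Fix $K$, and recall that $\ell=k/M$. We use two facts repeatedly.

- Independently across layers, the test of a given infected individual fails to be private with probability at most $\ell$.
- Given the tests of all infected individuals, the choices of the uninfected individuals are independent. Each choice is positive with probability at most $\ell$.

**Lemma III.7.** *A fragile individual exists with probability at most $k\ell^\Delta+\Delta n\ell^{2\Delta-1}$.*

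*Proof.* An infected individual has no private test with probability at most $\ell^\Delta$, and exactly one with probability at most $\Delta\ell^{\Delta-1}$. Given the tests of $K$, a specified test contains an uninfected candidate with probability at most $nM^{-1}\ell^{\Delta-1}=\lambda$. Take a union bound over $K$. ∎

**Lemma III.8.** *If $\Delta\ell\to0$ and $\Delta^2\lambda\to0$, then w.h.p. the graph of candidates and positive tests is a forest.*

*Proof.* Consider cycles with $r\ge2$ individuals and $r$ tests, and fix which positions hold infected individuals. Let $u$ be the number of uninfected positions. Let $f_0$ count the tests of the cycle lying between two uninfected individuals, and $f_1$ those lying between two infected ones. Then $r=2u-f_0+f_1$.

There are at most $(\Delta M)^rk^{r-u}n^u$ choices of tests and individuals. The edges of the cycle are present with probability at most $M^{-2r}$. Each of the $f_0$ tests must also contain an infected individual. This prescribes a further choice of some infected individual, so a union bound contributes $k/M=\ell$ for each such test. Finally, the other $\Delta-2$ tests of each uninfected individual must be positive.

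The expected number of such cycles is therefore at most
$$(\Delta M)^rk^{r-u}n^uM^{-2r}\ell^{f_0+(\Delta-2)u}=\Delta^r\lambda^u\ell^{f_1}\le\big(\Delta\max\{\sqrt\lambda,\ell\}\big)^r,$$
where we used $2u+f_1\ge r$. Summing over the $2^r$ patterns and over $r\ge2$ gives $o(1)$. ∎

**Proposition III.9.** *If $\Delta\ell$, $\Delta^2\lambda$, $k\ell^\Delta$ and $\Delta n\ell^{2\Delta-1}$ all tend to zero, then the forest decoder recovers $K$ w.h.p.*

*Proof.* By the two lemmas, w.h.p. the graph is a forest and nobody is fragile. We show that $K$ is then the unique smallest cover of the positive tests by candidates.

Suppose that $K'\ne K$ is such a cover with $|K'|\le k$. Put $A=K\setminus K'$ and $B=K'\setminus K$, so that $A\ne\emptyset$ and $|B|\le|A|$. Every private test of every $x\in A$ contains a member of $B$. Since $x$ is not fragile, it has at least two private tests.

Choose two private tests for each $x\in A$, and join each of them to $x$ and to one member of $B$ that it contains. This subgraph has $4|A|$ edges and at most $3|A|+|B|\le4|A|$ vertices. It therefore contains a cycle, a contradiction. ∎

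For constant $\Delta$ and $m=\omega(m^*(\Delta))$, all four quantities tend to zero. This proves Theorem III.2(b). When $\Delta$ is close to $\ln n$, the quantity $\Delta\ell$ need not be small, and we use DD instead.

**Lemma III.10.** *DD fails on the layered design with probability at most $k(\ell+\lambda+\Delta/k)^\Delta$.*

*Proof.* DD never outputs an uninfected individual. It misses $x\in K$ only if every private test of $x$ contains an uninfected candidate.

Condition on the tests of $K$, and suppose that $x$ has $s$ private tests. The expected number of uninfected candidates lying in $j$ specified ones is at most $nM^{-j}\ell^{\Delta-j}=\lambda k^{1-j}$. So $x$ is missed with probability at most
$$\sum_{\mathcal P}\prod_{P\in\mathcal P}\lambda k^{1-|P|},$$
where $\mathcal P$ ranges over the partitions of the $s$ tests.

Build a partition by inserting the tests one at a time. Each test either starts a part, contributing $\lambda$, or joins one of at most $\Delta$ parts, contributing $1/k$. The sum is thus at most $(\lambda+\Delta/k)^s$. Hence $x$ is missed with probability at most
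$$\sum_s\binom\Delta s\ell^{\Delta-s}(\lambda+\Delta/k)^s=(\ell+\lambda+\Delta/k)^\Delta .$$
A union bound over $K$ finishes the proof. ∎

*Proof of Theorem III.1(b) for $\theta\ge1/2$.* Take $M=\lfloor m/\Delta\rfloor$ and $\delta=\varepsilon/2$. For large $n$,
$$\ell\le(1+\delta)^{-1}\min\{k^{-1/\Delta},n^{-1/(2\Delta-1)}\},\qquad\lambda=O(k\ell^\Delta)=O((1+\delta)^{-\Delta}).$$
If $\Delta\le(\ln n)^{2/3}$, then $\Delta\ell\to0$, and Proposition III.9 applies. Otherwise $k^{-1/\Delta}\ge\exp(-(\ln n)^{1/3})$, so $\lambda+\Delta/k=o(k^{-1/\Delta})$. Lemma III.10 then bounds the error probability by $((1+\delta)^{-1}+o(1))^\Delta=o(1)$. ∎

### F. Achievability on the coupled design: Proof of Theorem III.1(b) for $\theta<1/2$

**1) Parameters.** Fix $\gamma\in(0,1)$ with $e^\gamma<1+\varepsilon$, and put
$$\kappa=k/L,\qquad M=\big\lceil\Delta\kappa e^{\gamma-1}(n/k)^{1/\Delta}\big\rceil .$$
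The design has $(1+o(1))e^{\gamma-1}\Delta k(n/k)^{1/\Delta}\le(1+\varepsilon)m^*(\Delta)$ tests. In this subsection we set $\ell=\Delta\kappa/M$, so that
$$\ell^\Delta\le e^{(1-\gamma)\Delta}k/n,\qquad\ell\to0.\tag{5}$$

The function
$$\varphi(\alpha)=H(\alpha)+\alpha\ln(1+\alpha)+\int_\alpha^1\ln(u+\alpha)\,du$$
tends to $-1$ as $\alpha\to0$. Since $\theta<1/2$, we can fix $\alpha\in(0,1/2)$ with
$$\varphi(\alpha)<-1+\gamma/2,\qquad(1-\alpha)(1-\theta)>\theta.\tag{6}$$
We run the sweep decoder with this $\alpha$.

W.h.p. every $V_i$ contains $(1+o(1))\kappa$ infected individuals, and we fix such a $K$. Each test block then has at most $(1+o(1))\Delta\kappa\le2\ell M$ positive tests.

**2) Private tests.** Call $x\in K$ *crowded* if at least $\alpha\Delta/2$ of its tests are not private.

**Lemma III.11.** *W.h.p. every infected individual has at least $\alpha\Delta$ private tests, and at most $\kappa e^{-\Delta}$ infected individuals are crowded.*

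*Proof.* Given the tests of $K\setminus\{x\}$, the tests of $x$ fail to be private independently, each with probability at most $2\ell$. By (5) and (6), the first assertion fails with probability at most
$$k2^\Delta(2\ell)^{(1-\alpha)\Delta}\le k(4e)^\Delta(k/n)^{1-\alpha}=n^{-\Omega(1)}.$$
The expected number of crowded individuals is at most $k2^\Delta(2\ell)^{\alpha\Delta/2}$. This is $o(\kappa e^{-\Delta})$ because $\ell\to0$. Apply Markov's inequality. ∎

**3) The sweep.**

**Lemma III.12.** *W.h.p. the set $S$ produced in the first step satisfies $|S\triangle K|\le ke^{-\gamma\Delta/3}$.*

*Proof.* Condition on the tests of $K$, assuming the conclusions of Lemma III.11. This fixes all outcomes. We expose the uninfected individuals block by block, and show inductively that
$$|S_i\setminus K|\le4\kappa e^{-\gamma\Delta/2},\qquad|(K\cap V_i)\setminus S_i|\le\tfrac12\kappa e^{-\gamma\Delta/3}.\tag{7}$$
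Suppose that (7) holds for the blocks before $V_i$. The set $S_{<i}=S_1\cup\dots\cup S_{i-1}$ is determined by what has been exposed.

*False negatives.* Let $x\in K\cap V_i$ be rejected but not crowded. More than $\alpha\Delta/2$ private tests of $x$ then contain a member of $S_{<i}$. Such a member is uninfected and belongs to one of the preceding $\Delta-1$ blocks.

By (7), these false positives lie in at most $4\Delta^2\kappa e^{-\gamma\Delta/2}$ tests. Each test is private to at most one individual. The number of rejected infected individuals in $V_i$ is therefore at most
$$\kappa e^{-\Delta}+(8\Delta/\alpha)\kappa e^{-\gamma\Delta/2}\le\tfrac12\kappa e^{-\gamma\Delta/3}.$$

*False positives.* Call a test *open* if it is positive and contains no member of $S_{<i}$. For $1\le j\le\Delta$, an open test in $F_{i+j-1}$ contains either an infected member of one of the $j$ blocks $V_i,\dots,V_{i+j-1}$, or a false negative from one of the preceding $\Delta-1$ blocks. So $F_{i+j-1}$ has at most
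$$(1+o(1))j\kappa+\Delta\kappa e^{-\gamma\Delta/3}\le\ell M(j/\Delta+\alpha)$$
open tests. It has at most $(1+\alpha)\ell M$ positive tests.

The choices of an uninfected $x\in V_i$ are still independent and uniform. To be accepted, $x$ needs all its tests to be positive and all but at most $\lfloor\alpha\Delta\rfloor$ of them to be open. This has probability at most
$$\binom{\Delta}{\lfloor\alpha\Delta\rfloor}(1+\alpha)^{\lfloor\alpha\Delta\rfloor}\ell^\Delta\prod_{j=\lfloor\alpha\Delta\rfloor+1}^{\Delta}\Big(\frac j\Delta+\alpha\Big)=\ell^\Delta e^{(\varphi(\alpha)+o(1))\Delta}\le\frac kn e^{-\gamma\Delta/2},$$
by (5) and (6).

Conditionally, $|S_i\setminus K|$ is thus binomial with mean at most $2\kappa e^{-\gamma\Delta/2}=n^{\theta-o(1)}$. By the Chernoff bound, the first part of (7) fails with probability at most $\exp(-n^{\theta-o(1)})$. A union bound over the $L$ blocks completes the induction, and summing (7) gives the lemma. ∎

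**4) The clean-up.** We need small sets of candidates to expand.

**Lemma III.13.** *W.h.p. every nonempty set $T$ of candidates with $|T|\le2ke^{-\gamma\Delta/3}$ satisfies $\Delta|T|-|\partial T|<\alpha\Delta|T|/12$.*

*Proof.* Fix $T\subseteq V$ of size $t$ in this range. Note that $t/\kappa\le2\Delta^2e^{-\gamma\Delta/3}=o(1)$. Expose the choices of $T\cap K$, then those of $K\setminus T$, and then those of $T\setminus K$.

Call a choice of a member of $T$ a *repeat* if an earlier member of $T$ chose the same test. There are $\Delta t-|\partial T|$ repeats. Given the past, each choice is a repeat with probability at most $t/M$, and each choice of an uninfected member is positive with probability at most $2\ell\le1$.

Fix a set $Q$ of $\lceil\alpha\Delta t/12\rceil$ of these choices. The probability that all of $Q$ are repeats and that $T$ consists of candidates is at most
$$\Big(\frac{t}{2\ell M}\Big)^{|Q|}(2\ell)^{\Delta|T\setminus K|}\le(t/\kappa)^{\alpha\Delta t/12}(2\ell)^{\Delta|T\setminus K|}.$$
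There are at most $2^{\Delta t}$ sets $Q$. Moreover, (5) gives
$$\sum_{|T|=t}(2\ell)^{\Delta|T\setminus K|}\le\frac{(k+n(2\ell)^\Delta)^t}{t!}\le\Big(\frac{2e(2e)^\Delta k}{t}\Big)^t .$$
The probability of a violation of size $t$ is therefore at most
$$\Big[2e(4e)^\Delta\Delta^2(t/\kappa)^{\alpha\Delta/12-1}\Big]^t .$$
The bracket tends to zero uniformly in $t$, so the sum over $t\ge1$ is $o(1)$. ∎

Assume the conclusions of Lemmas III.11–III.13. Consider one round of the second step, with current error set $E=S\triangle K$ of size at most $ke^{-\gamma\Delta/3}$. Let $x$ be misclassified after the round.

- If $x\in K$, then more than $\alpha\Delta/2$ of its private tests contain a member of $S\setminus K$.
- If $x\notin K$, then at least $\alpha\Delta/2$ of its tests are positive and avoid $S\setminus\{x\}$. Each of these contains a member of $K\setminus S$.

In both cases $x$ is a candidate, and at least $\alpha\Delta/2$ of its tests contain a member of $E\setminus\{x\}$. In particular, if $E$ is empty, then it stays empty.

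Suppose that $E\neq\emptyset$ and that there is a set $E'$ of $\lceil|E|/2\rceil$ individuals misclassified after the round. The set $T=E\cup E'$ consists of candidates, and $|T|\le\min\{2|E|,3|E'|\}$. A test with $j\ge2$ members of $T$ contributes $j-1\ge j/2$ to $\Delta|T|-|\partial T|$. Hence
$$\Delta|T|-|\partial T|\ge\alpha\Delta|E'|/4\ge\alpha\Delta|T|/12,$$
which contradicts Lemma III.13.

Each round thus at least halves the number of errors, and the decoder ends with $S=K$. This completes the proof of Theorem III.1. ∎

### G. The constant in the sparse regime: Proof of Theorem III.3

The converse is Lemma III.4. For achievability, we may assume that $\lambda$ converges to a positive limit with $\ln\lambda\le\Delta-1-g_\Delta-\delta$, for some fixed $\delta>0$.

Since $\theta<\frac{\Delta-1}{2\Delta-1}$, Lemma III.7 shows that w.h.p. nobody is fragile. By Markov's inequality, w.h.p. at most $\sqrt\ell\,k$ infected individuals have a non-private test. Condition on tests of $K$ with this last property, and let $s(x)$ be the number of private tests of $x$.

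Any other consistent $k$-set has the form $(K\setminus A)\cup B$, with $|A|=|B|=j\ge1$. Here $B$ consists of uninfected candidates and covers all private tests of $A$. If nobody is fragile, then $s(x)\ge2$ for every $x\in A$. Let $Z_j$ count the pairs $(A,B)$ with these properties. It suffices to show that $\sum_j\mathbb EZ_j=o(1)$.

Let $s_i(A)$ be the number of private tests of $A$ in layer $i$. A given $B$ meets the requirements in that layer with probability at most $(j)_{s_i(A)}M^{-s_i(A)}\ell^{j-s_i(A)}$. Therefore
$$\mathbb EZ_j\le\frac{(\lambda k)^j}{j!}\sum_A\prod_{i=1}^\Delta\frac{(j)_{s_i(A)}}{k^{s_i(A)}}.\tag{8}$$

**Case 1: $j\le\eta k$, for a small constant $\eta$.** The product in (8) is at most $\prod_{x\in A}(j/k)^{s(x)}$. Summing over $A$ gives at most
$$\frac1{j!}\big(k(j/k)^\Delta+\sqrt\ell\,k(j/k)^2\big)^j.$$
Hence
$$\mathbb EZ_j\le\big[e^2\lambda\big((j/k)^{\Delta-2}+\sqrt\ell\big)\big]^j .$$
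Since $\Delta\ge3$, the bracket is at most $1/2$ for small $\eta$, and it tends to zero for each fixed $j$. These terms sum to $o(1)$.

**Case 2: $j=xk>\eta k$.** Put $c_i=j-s_i(A)\le\sqrt\ell\,k=o(k)$. The $i$-th factor in (8) equals $(j!/k^j)\,k^{c_i}/c_i!\le(j!/k^j)e^{o(k)}$. By Stirling's formula and the definition of $g_\Delta$,
$$\mathbb EZ_j\le\exp\big(k[H(x)+x\ln\lambda+(\Delta-1)x(\ln x-1)]+o(k)\big)\le e^{-\delta\eta k+o(k)} .$$
These terms also sum to $o(1)$.

Finally, put $y=1-x$. Since $y\ln(1/y)\le1-y$, the function defining $g_\Delta$ satisfies
$$(\Delta-2)\ln(1-y)+\frac{y\ln(1/y)}{1-y}\le y\big(\ln(1/y)+3-\Delta\big)\le e^{2-\Delta}.$$
This proves the theorem. ∎

## IV. Non-Adaptive Group Testing with $\Gamma$-Sized Tests

### A. Result

Let $\Gamma=\Theta((n/k)^\beta)$ with $\beta\in(0,1)$ fixed. Define
$$\tau=(1-\theta)(1-\beta),\qquad R=\frac1\tau\max\Big\{1-\theta,\ \theta,\ \frac{1+\tau}2\Big\},\qquad r^*=\lfloor R\rfloor+1 .$$

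**Theorem IV.1.** *Fix $\varepsilon\in(0,1)$.*

*(a) With $(1+\varepsilon)r^*n/\Gamma$ tests of size at most $\Gamma$, the set $K$ can be recovered w.h.p. in polynomial time.*

*(b) With at most $(1-\varepsilon)\lceil R\rceil n/\Gamma$ such tests, every design and every decoder fail w.h.p.*

*(c) If $R$ is an integer and $\max\{\theta,\frac{1+\tau}2\}\ge1-\theta$, then with at most $(1-\varepsilon)r^*n/\Gamma$ such tests, every design and every decoder fail with probability $\Omega(1)$.*

If $R$ is not an integer, then $\lceil R\rceil=r^*$. So the threshold for recovery w.h.p. is $r^*n/\Gamma$, unless $1/(1-\beta)$ is an integer and $\theta<\beta/(1+\beta)$. In that remaining case, the theorem places the constant between $R$ and $R+1$.

### B. Proof of Theorem IV.1

Whenever $m=\Theta(n/\Gamma)$, we have $k/m=\Theta(n^{-\tau})$.

**Achievability.** Use the layered design with $\Delta=r^*$ and $M=\lfloor(1+\varepsilon)n/\Gamma\rfloor$. Each test size is binomial with mean $(1+o(1))\Gamma/(1+\varepsilon)=n^{\Omega(1)}$. By the Chernoff bound, w.h.p. all tests have size at most $\Gamma$; if not, we declare failure.

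We have $\ell=\Theta(n^{-\tau})$, and $r^*>R$ means that
$$r^*\tau>1-\theta,\qquad r^*\tau>\theta,\qquad(2r^*-1)\tau>1 .$$
Hence $\lambda$, $k\ell^{r^*}$ and $n\ell^{2r^*-1}$ all tend to zero, and Proposition III.9 applies.

**Converse.** Put $r=\lceil R\rceil$ for (b) and $r=R+1$ for (c). Let $m=\lfloor(1-\varepsilon)rn/\Gamma\rfloor$ and $d=r-1$. Since $R>1$, we have $d\ge1$.

The degrees of the individuals sum to at most $m\Gamma\le(1-\varepsilon)rn$. So there is a set $V'$ of $\lceil\varepsilon n\rceil$ individuals of degree at most $d$. Give the decoder $K\setminus V'$, together with the outcomes of all tests restricted to $V'$. This information determines the original outcomes.

What remains is a $d$-divisible problem on $V'$, with a uniform infected set whose size is $(1+o(1))\varepsilon k$ w.h.p. For this problem, $\ell=\Theta(n^{-\tau})$ and $m\le n^{1-\Omega(1)}$.

If $d\tau<1-\theta$, then $m=o(k(n/k)^{1/d})$, and Lemma III.4 gives failure w.h.p.

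Otherwise $d\ge2$ and $(n/k)\ell^d=O(1)$. The latter implies $k\ell^{d-1}=\Omega(n\ell^{2d-1})$, so in Proposition III.5 we have
$$\Xi=\Omega\big(\max\{n^{\theta-d\tau},\ n^{1-(2d-1)\tau}\}\big).$$
In (b), we have $d<R$, so one of the two exponents is positive. In (c), we have $d=R$, and one of them is zero. Proposition III.5 gives both conclusions. ∎

## V. Adaptive Group Testing with $\Delta$-Divisible Individuals

Let $m_{\rm ada}(\Delta)=e^{-1}\Delta k(n/k)^{1/\Delta}$.

**Theorem V.1.** *Let $\Delta\to\infty$ with $\Delta=o(\ln n)$, and fix $\theta,\varepsilon\in(0,1)$. Every adaptive $\Delta$-divisible procedure with at most $(1-\varepsilon)m_{\rm ada}(\Delta)$ tests fails w.h.p. There is a polynomial-time adaptive $\Delta$-divisible algorithm that always outputs $K$, and w.h.p. uses at most $(1+\varepsilon)m_{\rm ada}(\Delta)$ tests.*

### A. Converse

The first assertion is the bound of [1], [6], and follows from Lemma III.4.

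### B. Algorithm

The algorithm of [1] splits every positive group into $B\approx(n/k)^{1/\Delta}$ parts, so $d$ levels cost about $dB$ tests per infected individual. We perform $d$ levels at once, using the classical idea of labelling the parts by $d$-subsets of the tests. This costs about $(d!)^{1/d}B\approx dB/e$ tests. A group with several infected members creates ambiguity, but such groups are rare, and the next stage resolves the ambiguity.

Fix a constant $D$ such that $(d!)^{1/d}\le(1+\varepsilon/2)d/e$ for all $d\ge D$. Write $\Delta-2=d_1+\dots+d_J$ with $D\le d_j<2D$, and put
$$B=\lceil(n/k)^{1/\Delta}\rceil,\qquad T_j=\lceil(d_j!)^{1/d_j}B\rceil+d_j .$$
Then $\binom{T_j}{d_j}\ge(T_j-d_j)^{d_j}/d_j!\ge B^{d_j}$.

Split $V$ as evenly as possible into $kB$ groups of level $0$. These have size at most $B^{\Delta-1}$. For $j=1,\dots,J$, split each group of level $j-1$ as evenly as possible into $B^{d_j}$ possibly empty groups of level $j$. Label these parts by distinct $d_j$-subsets of $\{1,\dots,T_j\}$. Groups of level $J$ have size at most $B$.

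1. Test each group of level $0$, and call the positive ones *active*.
2. For $j=1,\dots,J$, perform $T_j$ tests on each active group of level $j-1$. Test $t$ pools the parts whose labels contain $t$. A part becomes active if every test in its label is positive.
3. Test each member of each active group of level $J$ individually.

*Proof of Theorem V.1.* Each individual joins at most $1+\sum_jd_j+1=\Delta$ tests. Every group containing an infected individual becomes active, so the output is always correct.

An active group of level $j-1$ with $i$ infected members yields at most $\binom{id_j}{d_j}$ active parts. This number is $0$ for $i=0$, is $1$ for $i=1$, and is at most $(ei)^{2D}$ in general. Hence level $j$ has at most $k+Y_j$ active groups. Here $Y_0=0$, and $Y_j$ is the sum of $(ei)^{2D}$ over all groups of level $j-1$ that have $i\ge2$ infected members.

A group of size $s$ satisfies $sk/n\le\sigma:=1/B+k/n=o(1)$. It has $i$ infected members with probability at most $(sk/n)^i/i!$. Summing over the groups of one level gives, uniformly in $j$,
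$$\mathbb EY_j\le k\sigma\sum_{i\ge2}\frac{(ei)^{2D}}{i!}=o(k).$$

The total number of tests is at most
$$kB+\sum_{j=1}^J(k+Y_{j-1})T_j+(k+Y_J)B .$$
The terms involving the $Y_j$ have total expectation $o(\Delta kB)$, so they are $o(\Delta kB)$ w.h.p. by Markov's inequality. The other terms sum to at most $(1+\varepsilon/2+o(1))\Delta kB/e$. Since $B=(1+o(1))(n/k)^{1/\Delta}$, the theorem follows. ∎

## VI. Auxiliary Results

We used the following standard inequalities; see [15], [16].

**Lemma VI.1 (Chernoff).** *Let $X$ be binomial or hypergeometric, and let $\delta\in(0,1]$. Then $\mathbb P(|X-\mathbb EX|\ge\delta\mathbb EX)\le2e^{-\delta^2\mathbb EX/3}$. If $\mathbb EX\le\mu$, then $\mathbb P(X\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}$.*

**Lemma VI.2 (Harris).** *Increasing events $A,B$ in a product of Bernoulli spaces satisfy $\mathbb P(A\cap B)\ge\mathbb P(A)\mathbb P(B)$.*

**Lemma VI.3 (Efron–Stein).** *Let $Z$ be a bounded function of finitely many independent variables, and let $Z_i$ be a bounded function of all of them except the $i$-th. Then $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i)^2$.*

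**Lemma VI.4 (Paley–Zygmund).** *If $Z\ge0$ and $0<\mathbb EZ^2<\infty$, then $\mathbb P(Z\ge\mathbb EZ/2)\ge(\mathbb EZ)^2/(4\mathbb EZ^2)$.*

## VII. Conclusion

For diverging $\Delta=o(\ln n)$, we have determined both the adaptive and the non-adaptive threshold of $\Delta$-divisible group testing, with efficient algorithms. For constant $\Delta$, we have determined the optimal non-adaptive order, which has three regimes in $\theta$ rather than two. The same converse gives the exact constant for polynomially large tests, outside one exceptional family of parameters.

We have not determined the exact leading constant for fixed $\Delta$, either adaptively or in the sparse non-adaptive regime. The exceptional case of Theorem IV.1 also remains open.

## References

[1] O. Gebhard, M. Hahn-Klimroth, O. Parczyk, M. Penschuck, M. Rolvien, J. Scarlett, and N. Tan, "Near-optimal sparsity-constrained group testing: Improved bounds and algorithms," *IEEE Trans. Inf. Theory*, 2022. arXiv:2004.11860.

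[2] R. Dorfman, "The detection of defective members of large populations," *Ann. Math. Statist.*, 1943.

[3] M. Aldridge, O. Johnson, and J. Scarlett, *Group Testing: An Information Theory Perspective*, 2nd ed. arXiv:1902.06002.

[4] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, and P. Loick, "Optimal group testing," *COLT*, 2020. arXiv:1911.02287.

[5] V. Gandikota, E. Grigorescu, S. Jaggi, and S. Zhou, "Nearly optimal sparse group testing," *IEEE Trans. Inf. Theory*, 2019. arXiv:1708.03429.

[6] N. Tan and J. Scarlett, "Improved bounds and algorithms for sparsity-constrained group testing," arXiv:2004.03119.

[7] N. Tan, W. Tan, and J. Scarlett, "Performance bounds for group testing with doubly-regular designs," arXiv:2201.03745.

[8] M. Aldridge, L. Baldassini, and O. Johnson, "Group testing algorithms: Bounds and simulations," *IEEE Trans. Inf. Theory*, 2014. arXiv:1306.6438.

[9] E. Price, J. Scarlett, and N. Tan, "Fast splitting algorithms for sparsity-constrained and noisy group testing," arXiv:2106.00308.

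[10] M. Aldridge, "Individual testing is optimal for nonadaptive group testing in the linear regime," *IEEE Trans. Inf. Theory*, 2019.

[11] U. Adomaityte, A. Toshniwal, G. Sicuro, and L. Zdeborová, "Planted matching problems on random hypergraphs," arXiv:2209.03423.

[12] L. Villani and D. Yang, "Planted matchings in random hypergraphs," arXiv:2612.05323.

[13] A. De Bonis, "Constraining the number of positive responses in adaptive, non-adaptive, and two-stage group testing," *J. Comb. Optim.*, 2016.

[14] P. Damaschke, "Adaptive group testing with a constrained number of positive responses improved," *Discrete Appl. Math.*, 2016.

[15] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[16] S. Janson, T. Łuczak, and A. Ruciński, *Random Graphs*. Wiley, 2000.
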